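\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf Counting the winding strings at the Schwarzschild horizon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The winding condensate of a static neutral black hole has an occupation number $N_W$, defined with no adjustable constant. We show that at string tree level the entropy is $S=kN_W$, exactly in $\alpha'$, where $k=\beta^2/4\pi^2\alpha'$ in the type II theory. This is the count of horizon strings and string bits that was previously assumed. For the two-dimensional black hole we derive it independently from the exact reflection coefficient, in the bosonic, type II and heterotic strings.
\end{abstract}

The purpose of this note is to compute the number of strings in the winding condensate of a black hole (BH), and to show that it gives the whole entropy, without taking the dimension or the Schwarzschild radius to be large.

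We start from the Horowitz--Polchinski action \cite{HP} in $D=d+1$ dimensions, normalized as in \cite{G}. We restore the gauge field $A_i=B_{\tau i}$, under which the winding mode $W$ is charged:
\begin{multline}\label{action}
I=\frac{\beta}{16\pi G_N}\int dV\Big[-{\cal R}_d-4(\nabla\Phi_d)^2+(\nabla\phi)^2+\tfrac14e^{-2\phi}F_{ij}F^{ij}\\
+|(\nabla-ipA)W|^2+(p^2e^{2\phi}-p_H^2)|W|^2\Big].
\end{multline}
Here $\tau\sim\tau+\beta$, $g_{00}=e^{2\phi}$, $\Phi_d=\Phi_D-\phi/2$, and
\begin{equation}
dV=d^dx\sqrt g\,e^{-2\Phi_d},\qquad p=\frac{\beta}{2\pi\alpha'},\qquad p_H=\frac{\beta_H}{2\pi\alpha'} .
\end{equation}
The entropy of a solution is the sum of a horizon term and a winding term \cite{CM,BZ},
\begin{equation}\label{split}
S_H=\frac1{4G_N}\oint_He^{-2\Phi_D},\qquad S_W=\frac{\beta}{8\pi G_N}\int dV\,p^2e^{2\phi}|W|^2 .
\end{equation}

Giveon \cite{G} proposed that the microstates of a large Schwarzschild BH are the modes of $N_{IFS}$ instant folded strings \cite{It}, each made of $k$ bits:
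\begin{equation}\label{proposal}
S=kN_{IFS},\qquad \alpha'k=(\beta/2\pi)^2 .
\end{equation}
His argument has four inputs. The amplitude of $W$ is put in by hand, and $S_H$ is dropped. The near-horizon region is replaced by the $SL(2)_k/U(1)$ coset, which is justified at large $D$ \cite{CM}. Finally, the value of $N_{IFS}$ is taken from \cite{GIP}, where it was inferred indirectly and a direct calculation was left open.

Later work addressed the first two inputs. For the two-dimensional BH at large $k$, \cite{BGIZ} found that $S_W=S$ at a critical amplitude, for which the tip opens into a puncture. Its first-order equations were solved in closed form in \cite{2d}, and higher dimensions were studied in \cite{vestige}. These results use (\ref{action}) where the curvature is of string size. The entropy of the coset has also been computed from its winding description by an off-shell replica method \cite{HJ}. None of these works computes the number of strings.

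\medskip
{\it Definition:}

Let the compact space contain a flat circle $y$ of length $L$, and let $G_N$ be the Newton constant after reducing on it. Turn on $B_{\tau y}=b$ at infinity. Up to a gauge transformation, this twists the phase of the condensate, $W\to e^{iqy}W$, with $|q|=p|b|$. It raises the worldsheet energy $L_0+\bar L_0$ of one winding string by $\alpha'q^2/2$. The occupation number $N_W$ is the change in the on-shell action per unit of this shift:
\begin{equation}\label{def}
I(q)=I(0)+N_W\,\frac{\alpha'q^2}{2}+O(q^4).
\end{equation}
For a weak condensate, $N_W$ is the ordinary norm, $\frac{2}{\alpha'}\frac{\beta}{16\pi G_N}\int dV|W|^2$. In general it is the norm of the zero mode that rotates the phase of $W$, with all other fields allowed to respond. It is therefore unchanged by field redefinitions, unlike $S_H$ and $S_W$ separately.

The winding string has left- and right-moving momenta $p_L=p_R=p$ in the bosonic and type II theories, and $p_{L,R}=p\pm\pi/\beta$ in the heterotic one. We set
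\begin{equation}\label{kdef}
k\equiv\alpha'p_Lp_R ,
\end{equation}
which in the first two cases is the $k$ of (\ref{proposal}).

\medskip
{\it Result:}
\begin{equation}\label{main}
S=kN_W .
\end{equation}
We establish this in three settings.
\begin{enumerate}
\item It holds, with $S=S_H+S_W$, for every static solution of (\ref{action}) with $A=0$. The solution may have a smooth horizon, a puncture or neither. No spatial symmetry is assumed, and $W$ may have any amplitude.
\item It holds exactly in $\alpha'$, at tree level in the bosonic, type II and heterotic strings, for every smooth family of static neutral backgrounds labelled by $\beta$.
\item It holds at finite level for the $SL(2)/U(1)$ BH of the same three theories, when $N_W$ is computed from the winding tail of the background and the exact winding propagator.
\end{enumerate}

{\it Consequence:}

A Schwarzschild BH has $N_W=S/k$, which is the value assumed for $N_{IFS}$ in (\ref{proposal}), including its coefficient. For a radius $r_0\gg\ell_s=\sqrt{\alpha'}$ and horizon area $A_H$,
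\begin{equation}
N_W=\frac{\alpha'(D-3)^2}{4r_0^2}\,\frac{A_H}{4G_N}.
\end{equation}
None of the four inputs above is used.

\medskip
{\it Comment:}

What we count are the quanta of the Euclidean condensate. Their continuation to Lorentzian folded strings is the proposal of \cite{GI}, which we do not prove, and we do not construct the individual microstates. The definition needs one spectator circle, so $D\le9$ in the superstring. Statement 2 is a corollary of the symmetry used in \cite{CMW} to generate charged solutions. What is new is that the resulting susceptibility counts the condensate, and statement 3 establishes this by a calculation in the winding sector.

\medskip
{\it The effective action:}

We take $\phi\to0$ at infinity, where space is flat or has a linear dilaton.\footnote{The second case adds a constant to the bracket in (\ref{action}), which affects none of the equations used here.} Varying $\phi$ in (\ref{action}) gives
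\begin{equation}\label{phieq}
\nabla\cdot\big(e^{-2\Phi_d}\nabla\phi\big)=e^{-2\Phi_d}\,p^2e^{2\phi}|W|^2 .
\end{equation}
Let ${\cal Q}$ be the flux of $e^{-2\Phi_d}\nabla\phi$ at infinity. At a smooth horizon $\partial_ne^\phi=2\pi/\beta$, so the flux there is $8\pi G_NS_H/\beta$. At a puncture both $e^\phi$ and the flux tend to zero \cite{BGIZ}, and $S_H=0$. In all cases, integrating (\ref{phieq}) gives
\begin{equation}\label{flux}
S_H+S_W=\frac{\beta{\cal Q}}{8\pi G_N}.
\end{equation}

Now turn on $A_y=a(x)$, with $a\to b$ at infinity. This field is odd both under $y\to-y$ and under $(B,W)\to(-B,W^*)$, and it does not mix linearly with the others. Their response is $O(b^2)$. Since the background is a solution, that response enters the action only at $O(b^4)$. Hence
\begin{equation}\label{quad}
\delta I=\frac{\beta}{16\pi G_N}\int dV\Big[\tfrac12e^{-2\phi}(\nabla a)^2+p^2|W|^2a^2\Big].
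\end{equation}
Write $a=e^{2\phi}u$. Smoothness of $B$ at a horizon requires $u$ to be bounded, and we impose the same condition at a puncture. By (\ref{phieq}),
\begin{multline}
e^{-2\Phi_d}\Big[\tfrac12e^{-2\phi}(\nabla a)^2+p^2|W|^2a^2\Big]\\
=\tfrac12e^{-2\Phi_d+2\phi}(\nabla u)^2+\nabla\cdot\big(e^{-2\Phi_d+2\phi}u^2\nabla\phi\big).
\end{multline}
The divergence contributes $b^2{\cal Q}$ at infinity. It contributes nothing at an inner boundary, where $e^{2\phi}\to0$ and the flux is finite. The minimum of (\ref{quad}) is thus at $u=b$, that is, at $a=b\,g_{00}$. By (\ref{flux}),
\begin{equation}
\delta I=\tfrac12b^2(S_H+S_W).
\end{equation}
Since $\alpha'q^2=kb^2$, this proves statement 1.

The horizon and the field $W$ contribute to $N_W$ on the same footing. The reason is that the phase of the condensate is tied to the flux of $B$ through the cigar \cite{AW,CMW}. One therefore never has to decide whether the thermal circle shrinks.

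\medskip
{\it All orders in $\alpha'$:}

We use the following result of \cite{Sen}, in the form given in section 5 of \cite{CMW} for backgrounds with a winding condensate. Restrict the tree-level theory to fields whose charges on the $(\tau,y)$ torus are multiples of those of the condensate. Its vertices are invariant under independent rotations of the left- and right-moving torus directions. The on-shell action therefore depends on the torus only through the reduced dilaton, which supplies an overall factor $\beta/G_N$, and through the lengths of the vectors $\vec p_L$ and $\vec p_R$ of the condensate.

The difference $\vec p_L^{\,2}-\vec p_R^{\,2}$ is fixed by the quantized charges. So, at fixed $G_N$,
\begin{equation}\label{FD}
I=\beta F(\Delta),\qquad\Delta=\frac{\alpha'}4\big(\vec p_L^{\,2}+\vec p_R^{\,2}\big)=\frac{\alpha'}4\big(p_L^2+p_R^2\big)+\frac{\alpha'q^2}{2}.
\end{equation}
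By (\ref{def}), $N_W=\beta F'(\Delta)$. In all three theories $\beta\partial_\beta p_L=p_R$ and $\beta\partial_\beta p_R=p_L$. Hence at $q=0$
\begin{equation}
S=(\beta\partial_\beta-1)I=\beta F'(\Delta)\,\beta\partial_\beta\Delta=\alpha'p_Lp_R\,N_W ,
\end{equation}
which is statement 2.\footnote{In the bosonic and type II cases (\ref{FD}) has an elementary derivation, using the duality of \cite{HHS}. T-duality along $y$ removes $b$ and tilts the thermal cycle to the vector $(\beta,\beta b)$, of length $\tilde\beta=\beta\sqrt{1+b^2}$. After a rotation, the solution is the neutral one at $\tilde\beta$, times a line, modulo a translation. The area of the torus is unchanged, so the period of the line is reduced by the factor $\beta/\tilde\beta$. Thus $I(\beta,b)=(\beta/\tilde\beta)I(\tilde\beta,0)$.}

\medskip
{\it The exact CFT:}

For the coset, $\beta$ cannot be varied, but the winding sector is known exactly. This allows a calculation of $N_W$ that uses neither of the arguments above.

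Set $\alpha'=1$. Let $\epsilon_{L,R}$ equal $1$ on a bosonic side of the worldsheet and $0$ on a supersymmetric side, and put $\epsilon=\epsilon_L+\epsilon_R$. Far from the tip the background is a cylinder $(\rho,\tau)$, with
\begin{equation}
x\equiv e^{-2\Phi_D}=e^{2\rho/\sqrt t},\qquad p_{L,R}^2=t+2\epsilon_{L,R}.
\end{equation}
Thus $k=t$ in type II, $k=t+2$ in the bosonic string, and $k=\sqrt{t(t+2)}$ in the heterotic string \cite{GKhet}. We take $t>1$, so that the condensate is normalizable. We also take $t$ to be non-integer.\footnote{At integer $t$ the bound-state pole below collides with a bulk pole \cite{AGK}. The residue must then be taken before $t$ is sent to an integer. The final formulae are continuous in $t$.}

The background has two tails \cite{KKK,GK},
\begin{equation}\label{tails}
g_{00}=1-\frac\mu x+\dots,\qquad W=\lambda\,x^{-t/2}+\dots,
\end{equation}
and we choose $\lambda$ real. The first tail gives the ADM mass, $M=\mu/(8\pi G_N\sqrt t)$. The temperature does not depend on $M$, and $S$ and $M$ both scale with $\mu$. The first law then gives
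\begin{equation}\label{S2d}
S=\beta M=\frac{\beta\mu}{8\pi G_N\sqrt t}.
\end{equation}

The primary operators behave asymptotically as
\begin{equation}
V_{j,m,\bar m}\simeq e^{2i(m\tau_L/p_L-\bar m\tau_R/p_R)}\big(x^j+R\,x^{-j-1}\big),
\end{equation}
and $j$ contributes $-2j(j+1)/t$ to $L_0+\bar L_0$. In all three theories they descend from the bosonic $SL(2)$ model at level $t+2$. Their exact reflection coefficient is \cite{T,GIK}
\begin{equation}\label{R}
R=\nu^{2j+1}\,\frac{\Gamma\big(1-\frac{2j+1}t\big)}{\Gamma\big(1+\frac{2j+1}t\big)}\,
\frac{\Gamma(-2j-1)\,\Gamma(j+1+m)\,\Gamma(j+1-\bar m)}{\Gamma(2j+1)\,\Gamma(m-j)\,\Gamma(-j-\bar m)},
\end{equation}
where the constant $\nu$ fixes the position of the tip. We write
\begin{equation}
c_t=\frac{\Gamma(1+1/t)}{\Gamma(1-1/t)},\qquad\gamma(z)=\frac{\Gamma(z)}{\Gamma(1-z)}.
\end{equation}
Three poles of (\ref{R}) determine $\mu$, $\lambda$ and $N_W$ in turn.

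The first two are resonances with the tails. Suppose a tail adds to $L_0+\bar L_0$ a term that maps $x^j$ to $\eta\,x^{j-s}$. The eigenfunction then contains
\[
x^j-\frac{t\,\eta}{2s(2j+1-s)}\,x^{j-s}.
\]
At $2j+1=s$ the second power coincides with $x^{-j-1}$. Its pole must cancel against that of the reflected wave, so
\begin{equation}\label{res}
R\simeq\frac{t\,\eta}{2s(2j+1-s)} .
\end{equation}
The coefficient $\eta$ is needed only at the resonance, where it is a free-field correlator. Because $t>1$ is not an integer, only the term linear in $\mu$ contributes at $s=1$, and only the term $\lambda^2$ at $s=t$.

(i) Take $s=1$ and a mode of momentum $P$ along $\tau$, so that $P^2=-4m\bar m/k$. The metric tail adds $-\frac\mu\pi\int d^2\sigma\,x^{-1}\partial\tau\bar\partial\tau$ to the worldsheet action. Its $\rho\rho$ component does not contribute at $j=0$. First-order perturbation theory gives $\eta=\mu P^2/2$, so (\ref{res}) reads $R\simeq-t\mu\,m\bar m/(2kj)$. On the other hand, (\ref{R}) gives $R\simeq-\nu\,m\bar m/(2c_tj)$. Therefore
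\begin{equation}\label{nu}
\nu=\frac tk\,c_t\,\mu .
\end{equation}

(ii) Take $s=t$ and $m=\bar m=0$. We first need the worldsheet coupling of $W$. All string modes share one kinetic normalization, which we can read off from a metric perturbation $\delta G_{12}=h$. Its Lagrangian is $\frac1{16\pi G_N}\frac12(\partial h)^2$. Its worldsheet coupling is $\frac1{\sqrt2\pi}\int d^2\sigma\,h\,{\cal O}$, where ${\cal O}=\sqrt2(\partial X^1\bar\partial X^2+\partial X^2\bar\partial X^1)$ has unit norm. In (\ref{action}), $W=(h_1+ih_2)/\sqrt2$ combines two such fields. The winding tail therefore adds
\begin{equation}
\frac{\lambda}{\sqrt2\,\pi}\int d^2\sigma\,({\cal O}^++{\cal O}^-).
\end{equation}
Here ${\cal O}^\pm$ is $x^{-t/2}e^{\pm i(p_L\tau_L-p_R\tau_R)}$, acted on by $G_{-1/2}$ on each supersymmetric side.

The exponentials in ${\cal O}^+(1){\cal O}^-(z)$ contract to $(1-z)^{-t-\epsilon_L}(1-\bar z)^{-t-\epsilon_R}$. Each supersymmetric side supplies a further factor $t/(1-z)$, or its conjugate. The contraction with $x^j$ at the origin gives $|z|^{2j}$. Second-order perturbation theory, with power divergences removed by analytic continuation, yields
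\begin{align}
\eta&=-2\pi\,\frac{\lambda^2}{2\pi^2}\,t^{2-\epsilon}\int d^2\sigma\,|z|^{2j}|1-z|^{-2t-2}\nonumber\\
&=-\lambda^2t^{2-\epsilon}\,\gamma(1+j)\,\gamma(-t)\,\gamma(t-j).
\end{align}
At $2j+1=t$, using $\gamma(-t)=-\gamma(1-t)/t^2$, this is
\[
\eta=\lambda^2t^{-\epsilon}\,\gamma(1-t)\,\gamma\big(\tfrac{t+1}2\big)^2 .
\]
At the same point (\ref{R}) gives
\[
R\simeq\frac{\nu^t\,\gamma(1-t)\,\gamma\big(\frac{t+1}2\big)^2}{2j+1-t}.
\]
Comparing through (\ref{res}),
\begin{equation}\label{lam}
\lambda^2=2\,t^\epsilon\,\nu^t .
\end{equation}
In the bosonic and type II cases this is the Fateev--Zamolodchikov--Zamolodchikov relation \cite{GK}, written in the normalization of (\ref{action}).

(iii) The winding mode has $m=\frac t2+\epsilon_L$ and $\bar m=\frac t2+\epsilon_R$. The condensate is the bound state at $j_0=\frac t2-1$. Near $j_0$ the factors of (\ref{R}) are
\begin{gather}
\frac{\Gamma(1/t)}{\Gamma(2-1/t)}=\frac{t^2c_t}{t-1},\qquad
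\frac{\Gamma(j+1+m)}{\Gamma(2j+1)\Gamma(m-j)}\simeq(t-1)\,t^{\epsilon_L},\nonumber\\
\frac{\Gamma(-2j-1)\,\Gamma(j+1-\bar m)}{\Gamma(-j-\bar m)}\simeq\frac{t^{\epsilon_R}}{j-j_0}.
\end{gather}
Thus
\begin{equation}\label{Z}
R\simeq\frac{Z}{j-j_0},\qquad Z=t^{2+\epsilon}\,c_t\,\nu^{t-1}.
\end{equation}

To turn this residue into a norm, as in \cite{AGK}, give the mode a momentum $q$ along $y$. The mass-shell condition is $j(j+1)=j_0(j_0+1)+tq^2/4$, so $j-j_0\simeq tq^2/[4(t-1)]$. On the cylinder $W$ is a free field, and the Wronskian of $x^j$ and $x^{-j-1}$, weighted by $x$, is $2(2j+1)/\sqrt t$. The reflected part of the propagator is therefore
\begin{equation}\label{prop}
\langle\delta W\,\delta W^*\rangle=\frac{16\pi G_N}\beta\,\frac{\sqrt t\,R\,(xx')^{-j-1}}{2(2j+1)}
\simeq\frac{32\pi G_NZ}{\beta\sqrt t}\,\frac{(xx')^{-t/2}}{q^2}.
\end{equation}
This pole comes from the zero modes $\delta W=(\zeta+i\theta)W$. By (\ref{def}), $\langle\theta\theta\rangle=1/(N_Wq^2)$. Two-point functions of the coset conserve winding, so $\langle\delta W\delta W\rangle=0$ and $\zeta$ has the same propagator as $\theta$. The pole must then equal $2\lambda^2(xx')^{-t/2}/(N_Wq^2)$, which gives
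\begin{equation}\label{Nres}
N_W=\frac{\beta\sqrt t}{16\pi G_N}\,\frac{\lambda^2}{Z}.
\end{equation}
Only winding data enter this expression. Inserting (\ref{lam}) and (\ref{Z}), and then (\ref{nu}) and (\ref{S2d}),
\begin{equation}
N_W=\frac{\beta}{8\pi G_N\,t^{3/2}}\,\frac{\nu}{c_t}=\frac1k\,\frac{\beta\mu}{8\pi G_N\sqrt t}=\frac Sk .
\end{equation}
This proves statement 3. All the Gamma functions have cancelled. In each of the three theories, the factor that remains is the $k$ of (\ref{kdef}).

\medskip
{\it The amplitude of the condensate:}

We can now compare with the earlier evaluations of $S_W$, in type II. Equations (\ref{nu}) and (\ref{lam}) give $\lambda^2=2(c_k\mu)^k$. On the cigar $x=\mu\cosh^2r$ and $e^\phi=\tanh r$, with proper distance $\sqrt k\,r$. The solution of the linear wave equation with this tail is $|W|^2=2c_k^{\,k}\cosh^{-2k}r$. Substituting it in (\ref{split}),
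\begin{equation}\label{frac}
\frac{S_W}S=2k^2c_k^{\,k}\int_0^\infty dr\,\frac{\sinh^3r}{\cosh^{2k+1}r}=\frac{k\,c_k^{\,k}}{k-1}.
\end{equation}
As $k\to1$, the condensate spreads into the weak-field region, where (\ref{split}) is reliable. There $c_k\simeq k-1$, and (\ref{frac}) tends to exactly $1$. This is a check on the normalization.

As $k\to\infty$, (\ref{frac}) tends instead to $e^{-2\gamma_E}\approx0.32$, where $\gamma_E$ is Euler's constant. The Gaussian integral of \cite{G}, with the exact amplitude, thus gives only part of the entropy of a large BH, while $kN_W$ gives all of it.

The exact amplitude is also below the critical one of \cite{BGIZ}. With $v=|W|^2/2$ and $f=kg_{00}$, the first-order equations of that paper imply $v\,df/dv=(v+1/k)f-1$. The punctured solution is $f=v^{1/k}e^v\,\Gamma(-1/k,v)$ \cite{2d}. At small $v$ it has $g_{00}\simeq1-\Gamma(1-1/k)\,v^{1/k}$, so
\begin{equation}
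\lambda_c^2=\frac{2\mu^k}{\Gamma(1-1/k)^k},\qquad\frac{\lambda^2}{\lambda_c^2}=\Gamma(1+1/k)^k<1\quad(k>1).
\end{equation}
The equality found in \cite{BGIZ} at large $k$ comes from a dressing factor that replaces $c_k$ by $\sqrt{c_k}$ in (\ref{nu}). No such factor arises in (i), and including it would violate (\ref{main}).

\medskip
{\it String bits:}

Finally, (\ref{main}) says something about the Lorentzian microstates. Restore $\alpha'$. A state with fundamental-string winding number $w$ around $y$ is weighted by $e^{iqwL}$. The Legendre transform of (\ref{def}), at fixed mass, gives
\begin{equation}
S(M,w)=S(M)-\frac{(wL)^2}{2\alpha'N_W}+\dots
\end{equation}
This is the relation between phase stiffness and winding fluctuations familiar from superfluids \cite{PC}. Over the microstates of the BH, the net length of string along $y$ therefore has variance
\begin{equation}
\big\langle(wL)^2\big\rangle=\alpha'N_W=S\cdot\frac{\alpha'}{k}.
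\end{equation}
It is that of a random walk of $kN_W=S$ steps, each of squared length $\alpha'/k$. The variance fixes only the product of these two numbers. If each string is split into $k$ bits, as proposed in \cite{G}, then the number of bits is $S$, and the scale $\alpha'/k$ suggested there for a bit follows.

In summary, the winding condensate of a static neutral BH contains $S/k$ strings, at tree level and exactly in $\alpha'$. Exhibiting their Lorentzian states one by one remains open.

\end{document}
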